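\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{nots}[tm]{Notations}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\id{{\rm id}}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\le{\leqslant}
\def\ge{\geqslant}
\let\kappa\varkappa

\begin{document}
\title[Duality for groups with no Haar measure]{The limits of duality for groups with no Haar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed subgroup of the unitary group $U(\ell^2)$ cannot in general be recovered from its unitary representations. There is a closed abelian subgroup $\mathbf L\subset U(\ell^2)$ with continuum many pairwise non-isomorphic closed subgroups $G$ such that every continuous unitary representation of $G$ extends uniquely to $\mathbf L$. All these groups have the same tensor category of representations, the same Fourier--Stieltjes algebra and the same Hopf--von Neumann algebra $W^*(G)$. In the positive direction, we prove that the dual of the Hopf--von Neumann algebra $M(G)^*$ is $W^*(G)$ for every Polish group $G$. The two algebras are dual to each other whenever $G$ is the isometry group of a locally compact separable metric space.
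\end{abstract}

\maketitle

\section{Introduction}

A locally compact group is determined by its unitary representations. This is Pontryagin's theorem for abelian groups, Tannaka's for compact groups, and Tatsuuma's \cite{tatsuuma67} in general. Equivalent forms say that $G$ is recovered from the Hopf--von Neumann algebra $W^*(G)$ of Ernest \cite{ernest}, or from its predual, the Fourier--Stieltjes algebra $B(G)$ (Walter \cite{walter}). The proofs in the general case use the regular representation, and hence the Haar measure.

The statement itself does not need this measure. Kirchberg \cite{kirchberg} and Kuznetsova \cite{kuznetsova} define the dual $\widehat M$ of a coinvolutive Hopf--von Neumann algebra $M$ by means of the unitary representations of its predual. For a locally compact group with measure algebra $M(G)$, both definitions give
\begin{equation}\label{duality}
\widehat{M(G)^*}=W^*(G),\qquad \widehat{W^*(G)}=M(G)^* .
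\end{equation}
With Kirchberg's definition, these equalities make sense for every Polish group. One can therefore ask whether a duality which does not involve the Haar measure extends to groups which do not have one.

There is an obvious restriction. Some Polish groups have no nontrivial unitary representations \cite{herer,banaszczyk}. So one should assume that the representations determine the topology, that is, that $G$ is isomorphic to a closed subgroup of $U(\ell^2)$ with the strong topology. The problem is then whether every such group can be reconstructed from its representations, by \eqref{duality} or in any other way.

Positive results are known for several classes, for instance nuclear abelian groups \cite{banaszczyk,aussenhofer} and Roelcke precompact non-archimedean groups \cite{barritault}. The algebra $B(G)$ of a general topological group is studied in \cite{lau}. On the negative side, Au{\ss}enhofer \cite{aussenhofer} showed that the integer-valued functions in $L^2[0,1]$ form a closed subgroup with the same characters as the whole space. This is the closest earlier result known to us. It concerns one-dimensional representations only, and these two groups are distinguished by infinite-dimensional ones.

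The main result of this paper is that no reconstruction is possible (Theorem \ref{main}). \emph{There are continuum many pairwise non-isomorphic closed subgroups $G$ of one closed abelian subgroup $\mathbf L\subset U(\ell^2)$, such that restriction from $\mathbf L$ to $G$ is a bijection between the unitary representations of the two groups, and preserves intertwiners.} So the theorems of Tatsuuma and Walter, and the second equality in \eqref{duality}, all fail for closed subgroups of $U(\ell^2)$. The failure cannot be repaired by putting a topology on the set of representations, since in our basic example equicontinuous families and their limits correspond as well (Corollary \ref{equicontinuous}).

In \cite{tatsuuma14} it is asserted that the Tannaka-type duality holds for every group which is complete in its two-sided uniformity and whose topology is determined by its unitary representations. Our groups have both properties. As we read the definitions, they are counterexamples to that assertion. Nothing below depends on that paper.

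We also show how much of \eqref{duality} survives. In Section \ref{sec-measures} we prove that the first equality holds for every Polish group (Theorem \ref{automatic}). In Section \ref{sec-reflexive} we prove both equalities for the isometry groups of locally compact separable metric spaces (Theorem \ref{positive}). This class contains the locally compact Polish groups, the closed subgroups of the infinite symmetric group $S_\infty$, and countable products of these. Section \ref{sec-extension} contains the basic construction, and Section \ref{sec-same} the main theorem. We do not address the question whether non-commutative algebras that are reflexive in the sense of \cite{kuznetsova} carry Haar weights.

The construction starts from a pathological submeasure of a standard kind, cf.\ \cite{talagrand}. Herer and Christensen \cite{herer} used such submeasures to produce groups with no representations; see \cite{schneider} for a general form. Following an idea of Gao and Pestov \cite{gao}, we present such a group as a quotient $L/K$ of an $\ell^1$-sum. Uniqueness of extensions from $K$ to $L$ is then essentially the Herer--Christensen argument. The new point is their existence. It is obtained by a majority vote, in the manner of self-correction of linear maps \cite{blr}.

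\section{Definitions and notations}

\begin{nots}
All topological groups are Polish. A \emph{representation} of a group is a strongly continuous unitary representation on a Hilbert space of any dimension. The space of $\sigma$ is denoted by $H_\sigma$. Scalar products are linear in the first variable. The von Neumann tensor product is denoted by $\bar\otimes$.
\end{nots}

Let $(M,\Delta,\kappa)$ be a coinvolutive Hopf--von Neumann algebra \cite[\S1.2]{enock}. Its predual $M_*$ is a Banach $*$-algebra. As in \cite{kuznetsova}, a $*$-representation $\pi$ of $M_*$ on $H$ is called \emph{unitary} if there is a unitary $U\in M\bar\otimes B(H)$, its \emph{generator}, such that $\pi(\mu)=(\mu\otimes\id)U$ for all $\mu\in M_*$. An operator commuting with $\pi(M_*)$ commutes with $U$, so subrepresentations of unitary representations are unitary.

\begin{definition}
The \emph{dual} $\widehat M$ is the von Neumann algebra generated by the direct sum of all cyclic unitary representations of $M_*$. Its normal unital representations correspond to the unitary representations of $M_*$. Its comultiplication and coinvolution are determined by $(\id\otimes\widehat\Delta)U=U_{12}U_{13}$ and $(\kappa\otimes\widehat\kappa)U=U$, where $U\in M\bar\otimes\widehat M$ is the universal generator.
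\end{definition}

This is Kirchberg's dual, which we know through the account in \cite[\S7]{kuznetsova}. We use it only for the following two algebras.

\subsection{Group algebras}

The algebra $W^*(G)$ is generated by the direct sum of all cyclic representations of $G$, with $\Delta(g)=g\otimes g$ and $\kappa(g)=g^{-1}$. Every representation of $G$ extends to a normal representation of $W^*(G)$. The predual is the algebra $B(G)$ of coefficients of representations, with pointwise operations.

Let $M(G)$ be the convolution algebra of complex Borel measures on $G$. Its dual space $M(G)^*$ is a commutative von Neumann algebra, with $\Delta$ and $\kappa$ induced by the product and the inverse of $G$. Each probability measure $\mu$ gives a normal quotient map $M(G)^*\to L^\infty(G,\mu)$. The normal unital representations of $M(G)^*$ are given by the Borel spectral measures on $G$.

The function $g\mapsto g$ defines a unitary $\mathbf U\in M(G)^*\bar\otimes W^*(G)$. It satisfies
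$$
(\Delta\otimes\id)\mathbf U=\mathbf U_{13}\mathbf U_{23},\qquad
(\id\otimes\Delta)\mathbf U=\mathbf U_{12}\mathbf U_{13},\qquad
(\kappa\otimes\kappa)\mathbf U=\mathbf U .
$$
Hence a representation $\sigma$ of $G$ gives a unitary representation $\mu\mapsto\int\sigma\,d\mu$ of $M(G)$. Likewise a spectral measure $E$ on $G$ gives a unitary representation $f\mapsto\int f\,dE$ of $B(G)$. The equalities \eqref{duality} will always mean that $\mathbf U$ is the universal generator; they then respect comultiplications and coinvolutions.

\begin{definition}
A group $G$ is \emph{reflexive} if every unitary representation of $B(G)$ has the form $f\mapsto\int f\,dE$ for a spectral measure $E$ on $G$.
\end{definition}

In dimension one this says that every unitary $u\in W^*(G)$ with $\Delta(u)=u\otimes u$ and $\kappa(u)=u^*$ comes from an element of $G$. This is the conclusion of Tatsuuma's theorem.

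\subsection{Small subgroups}\label{small}

Let $\sigma$ be a representation of $G$, and let $P_S$ be the projection onto the vectors fixed by a subgroup $S$. The vector $P_S\xi$ is the element of least norm in the closed convex hull of $\sigma(S)\xi$. Therefore $P_{S_k}\to1$ strongly if the subgroups $S_k$ eventually lie in each neighbourhood of the identity.

\section{Representations of the measure algebra}\label{sec-measures}

For locally compact groups, the results of this section are in \cite{kirchberg} and \cite[\S4]{kuznetsova}; the proof in the latter uses the ideal $L^1(G)$. We use an infinite random product instead. This is a familiar device in automatic continuity, cf.\ \cite{christensen,rosendal}.

Let $\pi$ be a unitary representation of $M(G)$ on $H$, with generator $U$. Then $\|\pi(\mu)\|\le\|\mu\|$. Dirac measures are normal characters of $M(G)^*$, so $\sigma(g)=\pi(\delta_g)$ is unitary, and $\sigma$ is a homomorphism.

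Fix a base $(V_n)$ of open neighbourhoods of $e$ with $V_{n+1}V_{n+1}\subset V_n$. Let $\mathcal P_n$ be the set of probability measures concentrated on $V_n$. Call $\xi\in H$ \emph{continuous} if
$$
\eta_n(\xi):=\sup_{\mu\in\mathcal P_n}\|\pi(\mu)\xi-\xi\|\to0 .
$$
The continuous vectors form a closed subspace $H_c$.

\begin{lm}\label{continuous-part}
For $\xi\in H_c$, the map $g\mapsto\sigma(g)\xi$ is continuous and $\pi(\mu)\xi=\int\sigma(g)\xi\,d\mu(g)$ for all $\mu$. The subspace $H_c$ reduces $\pi$.
\end{lm}
\begin{proof}
Continuity holds because $\delta_g\in\mathcal P_n$ for $g\in V_n$. Partition $G$ into countably many Borel sets $E_j\subset g_jV_n$. A probability measure $\mu$ is a norm convergent sum $\sum\mu(E_j)\,\delta_{g_j}*\mu_j$ with $\mu_j\in\mathcal P_n$. So both $\pi(\mu)\xi$ and $\int\sigma(g)\xi\,d\mu(g)$ are within $\eta_n(\xi)$ of $\sum\mu(E_j)\sigma(g_j)\xi$. This proves the formula.

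Given $g$ and $n$, we have $\delta_{g^{-1}}*\mathcal P_m*\delta_g\subset\mathcal P_n$ for large $m$. Thus $H_c$ is $\sigma$-invariant. By the formula it is invariant under the $*$-representation $\pi$.
\end{proof}

\begin{lm}\label{contraction}
Suppose that $H_c=\{0\}$. Then for every Hilbert space $H'$, every $\Xi\in H'\otimes H$ and every $n$,
$$
\inf_{\mu\in\mathcal P_n}\|(1\otimes\pi(\mu))\Xi\|=0 .
$$
\end{lm}
\begin{proof}
The coordinates of a continuous vector of $1\otimes\pi$ are continuous. So we may replace $\pi$ by $1\otimes\pi$ and assume that $\Xi\in H$.

Let $C_n$ be the closure of $\pi(\mathcal P_n)\Xi$. These are decreasing bounded convex sets. Let $x_n$ be the element of least norm in $C_n$. Then
$$
\|y-x_n\|^2\le\|y\|^2-\|x_n\|^2\qquad(y\in C_n).
$$
The norms $\|x_n\|$ increase, so $x_n$ converges to some $x$. For $\mu\in\mathcal P_{n+1}$ we have $\pi(\mu)x_{n+1}\in C_n$, whence
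$$
\|\pi(\mu)x_{n+1}-x_n\|^2\le\|x\|^2-\|x_n\|^2 .
$$
It follows that $x$ is continuous. So $x=0$, and $x_n=0$ for all $n$.
\end{proof}

\begin{tm}\label{automatic}
Let $G$ be a Polish group. Every unitary representation of $M(G)$ has the form $\mu\mapsto\int\sigma\,d\mu$ for a representation $\sigma$ of $G$. Consequently $\widehat{M(G)^*}=W^*(G)$.
\end{tm}
\begin{proof}
By Lemma \ref{continuous-part}, it suffices to exclude the case where $H_c=\{0\}$ and $H$ contains a unit vector $\xi$.

Let $Y$ be a $G$-valued random variable on a probability space $\Omega$, with law $\mu$. Denote by $U(Y)\in L^\infty(\Omega)\bar\otimes B(H)$ the image of $U$ under the maps $M(G)^*\to L^\infty(G,\mu)\to L^\infty(\Omega)$. If $Y$ and $Z$ are independent, then
\begin{equation}\label{independent}
U(YZ)=U(Y)U(Z).
\end{equation}
Indeed, let $\mu'$ and $\nu'$ be absolutely continuous with respect to the laws of $Y$ and $Z$. Slicing the two sides by $\mu'\otimes\nu'$ gives $\pi(\mu'*\nu')$ and $\pi(\mu')\pi(\nu')$.

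Fix a complete metric $d$ on $G$. We choose inductively compactly supported probability measures $\mu_n$, and let $X_n$ be independent with laws $\mu_n$. Suppose $\mu_1,\dots,\mu_n$ are chosen, $n\ge0$. Put
$$
Y_n=X_n\cdots X_1,\qquad \Xi_n=U(Y_n)(1\otimes\xi),
$$
with $Y_0=e$. There is a compact set $Q\ni e$ containing the values of all the products $X_n\cdots X_k$, $k\le n$. Choose $m$ such that $d(vy,y)\le2^{-n}$ for $v\in V_m$, $y\in Q$. By Lemma \ref{contraction} and inner regularity, there is $\mu_{n+1}$ supported in a compact subset of $V_m$ such that
$$
\|(1\otimes\pi(\mu_{n+1}))\Xi_n\|\le\tfrac12 .
$$

On $\Omega=\prod_n(G,\mu_n)$, the limits $Z_k=\lim_nX_n\cdots X_k$ exist, and $Z_1=Z_{n+2}X_{n+1}Y_n$. By \eqref{independent}, the unit vector $\Xi=U(Z_1)(1\otimes\xi)$ equals $U(Z_{n+2})U(X_{n+1})\Xi_n$.

Let $\E_n$ be the projection of $L^2(\Omega)\otimes H$ which integrates out the $n$-th coordinate. Then $\E_{n+1}$ commutes with $U(Z_{n+2})$, so
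$$
\|\E_{n+1}\Xi\|=\|\E_{n+1}U(X_{n+1})\Xi_n\|=\|(1\otimes\pi(\mu_{n+1}))\Xi_n\|\le\tfrac12 .
$$
But $\E_n\to1$ strongly, since vectors depending on finitely many coordinates are dense. This is a contradiction.
\end{proof}

\section{Reflexive groups}\label{sec-reflexive}

Consider the following condition on a Polish group $G$:
\begin{itemize}
\item[$(*)$] every neighbourhood of $e$ contains a closed subgroup $S$ whose normalizer $N$ is open and such that $N/S$ is locally compact.
\end{itemize}
Kwiatkowska and Solecki \cite[Theorem 1.2]{ks} proved that $(*)$ holds if and only if $G$ is isomorphic to the isometry group of a locally compact separable metric space. It clearly holds for locally compact groups, for closed subgroups of $S_\infty$ and for countable products of such groups. We adapt Tatsuuma's argument to the quotients $G/S$.

Fix $S$ and $N$ as in $(*)$, and put $\Lambda=N/S$, $X=G/S$. The space $X$ is a countable disjoint union of translates of $\Lambda$, so it is locally compact. The translates of a left Haar measure of $\Lambda$ form a $G$-invariant measure on $X$ with full support. Let $\rho$ be the representation of $G$ on $L^2(X)$. The subspace $L^2(\Lambda)$ consists of $S$-fixed vectors.

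Let $\sigma$ be a representation of $G$, and let $\xi\in H_\sigma$ be $S$-fixed. For $\eta\in H_\sigma$, the function
$$
c_{\eta,\xi}(gS)=\langle\eta,\sigma(g)\xi\rangle
$$
is bounded and continuous on $X$. Define $t_\xi:L^2(X;H_\sigma)\to L^2(X)$ by $(t_\xi F)(gS)=\langle F(gS),\sigma(g)\xi\rangle$. Then $\|t_\xi\|\le\|\xi\|$ and $t_\xi(f\otimes\eta)=fc_{\eta,\xi}$. The operator $t_\xi$ intertwines $\rho\otimes\sigma$ with $\rho$.

\begin{lm}\label{point}
Let $u$ be a unitary on $L^2(X)$ such that $ut_\psi=t_\psi(u\otimes u)$ for all $\psi\in L^2(\Lambda)$. Then there is $g\in G$ with the following property. If $\sigma$ is a representation, $\xi\in H_\sigma$ is $S$-fixed, and $v$ is a unitary on $H_\sigma$ with $ut_\xi=t_\xi(u\otimes v)$, then $v\xi=\sigma(g)\xi$.
\end{lm}
\begin{proof}
Identify functions on $X$ with multiplication operators. The relation $ut_\xi=t_\xi(u\otimes v)$ says that
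\begin{equation}\label{conjugation}
u\,c_{\eta,\xi}\,u^*=c_{v\eta,\xi}\qquad(\eta\in H_\sigma).
\end{equation}
For $\sigma=\rho$, $h\in L^2(X)$ and $\psi\in L^2(\Lambda)$, we have
$$
c_{h,\psi}(gS)=\int_\Lambda h(g\lambda)\overline{\psi(\lambda)}\,d\lambda .
$$
This function has compact support if $h$ and $\psi$ do, so it always lies in $C_0(X)$. If $h\in C_c(X)$, it tends uniformly to $h$ when $\psi$ runs through an approximate identity. So these functions are dense in $C_0(X)$.

By \eqref{conjugation} with $v=u$, conjugation by $u$ is an automorphism of $C_0(X)$. Thus $ufu^*=f\circ\gamma^{-1}$ for a homeomorphism $\gamma$ of $X$. This holds first for $f\in C_0(X)$, and then for all bounded continuous $f$.

Choose $g$ with $gS=\gamma(eS)$. For general $\sigma,\xi,v$, formula \eqref{conjugation} gives $c_{v\eta,\xi}=c_{\eta,\xi}\circ\gamma^{-1}$. At the point $gS$ this reads
$$
\langle v\eta,\sigma(g)\xi\rangle=\langle\eta,\xi\rangle=\langle v\eta,v\xi\rangle
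$$
for all $\eta$.
\end{proof}

Now choose subgroups $S_k\subset V_k$ as in $(*)$. Let $N_k$, $\Lambda_k$, $\rho_k$ be the corresponding objects, and put $\sigma_0=\bigoplus_k\rho_k$.

\begin{lm}\label{embedding}
The map $\sigma_0$ is a homeomorphism of $G$ onto a closed subgroup of $U(H_{\sigma_0})$.
\end{lm}
\begin{proof}
Take a compact neighbourhood $O$ of the identity in $\Lambda_k$ such that $OO^{-1}$ lies in the image of $V_k\cap N_k$. If $\langle\rho_k(g)1_O,1_O\rangle\ne0$, then $g\in N_k$ and $gS_k\in OO^{-1}$. Hence $g\in V_kS_k\subset V_kV_k$. So $\sigma_0$ is a topological embedding. Its image is closed, being a Polish subgroup of a Polish group.
\end{proof}

\begin{tm}\label{positive}
Every Polish group satisfying $(*)$ is reflexive, and both equalities \eqref{duality} hold for it.
\end{tm}
\begin{proof}
Let $\pi$ be a unitary representation of $B(G)$ with generator $U$. We may assume that it is cyclic. Then $\pi(B(G))''$ is the algebra $L^\infty(\Omega)$ of a probability space, and $U\in W^*(G)\bar\otimes L^\infty(\Omega)$.

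For a representation $\sigma$ of $G$ on a separable space, $(\sigma\otimes\id)U$ is given by a measurable family of unitaries $u_\sigma(\omega)$. The image under $\pi$ of the coefficient $\langle\sigma(\cdot)\xi,\eta\rangle$ is the function $\langle u_\sigma(\cdot)\xi,\eta\rangle$. Since $\pi$ is multiplicative, $u_{\sigma\otimes\tau}=u_\sigma\otimes u_\tau$ almost everywhere. If $t$ intertwines $\sigma$ with $\tau$, then $tu_\sigma=u_\tau t$ almost everywhere.

Apply this to the intertwiners $t_\xi$, with $\xi$ in a countable dense set of $S_k$-fixed vectors. For each separable $\sigma$ and almost all $\omega$, we get
$$
u_{\rho_k}(\omega)\,t_\xi=t_\xi\,\big(u_{\rho_k}(\omega)\otimes u_\sigma(\omega)\big)
$$
for all $k$ and all $S_k$-fixed $\xi\in H_\sigma$. In particular Lemma \ref{point} applies to $u_{\rho_k}(\omega)$ for almost all $\omega$. It gives elements $g_k(\omega)$ which do not depend on $\sigma$, such that
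$$
u_\sigma(\omega)P_{S_k}=\sigma(g_k(\omega))P_{S_k}.
$$
By \S\ref{small}, $\sigma(g_k(\omega))\to u_\sigma(\omega)$ strongly for almost all $\omega$.

Take first $\sigma=\sigma_0$. By Lemma \ref{embedding}, $g_k(\omega)$ converges almost everywhere to $g(\omega)=\sigma_0^{-1}(u_{\sigma_0}(\omega))$, which is measurable in $\omega$. Then $u_\sigma(\omega)=\sigma(g(\omega))$ almost everywhere for every separable $\sigma$. Every $f\in B(G)$ is a coefficient of a separable representation, so $\pi(f)=f\circ g$. This is integration against the spectral measure $E(B)=1_{g^{-1}(B)}$.

The coefficients of $\sigma_0$ generate the Borel $\sigma$-algebra of $G$. So $B(G)$ generates $M(G)^*$ as a von Neumann algebra, and $\widehat{W^*(G)}=M(G)^*$. The other equality is Theorem \ref{automatic}.
\end{proof}

\section{Extension of characters}\label{sec-extension}

In this section we construct a pair of abelian groups $K\subset L$, written additively. Fix a nonzero countable abelian group $A$.

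\subsection{The groups $K$ and $L$}

Let $I$ be the disjoint union of sets $I_n$, $n\ge1$, with $|I_n|=2n$. An index $a\in I_n$ has \emph{level} $n$ and \emph{weight} $1/n$. For $F\subset I$, let $w(F)$ be the sum of the weights of its elements.

Let $X_n$ be the set of $n$-element subsets of $I_n$, and let $X=\prod_nX_n$, a compact space. For $S\in X_n$ and $a\in I_n$, define the clopen sets
$$
[S]=\{t\in X:t_n=S\},\qquad B_a=\{t\in X:a\in t_n\}.
$$
Thus $[S]\subset B_a$ whenever $a\in S$.

\begin{lm}\label{cover}
The sets $B_a$, $a\in F$, cover $X$ if and only if $|F\cap I_n|>n$ for some $n$. In that case $w(F)>1$.
\end{lm}
\begin{proof}
If $|F\cap I_n|>n$, then $F$ meets every $S\in X_n$. Otherwise, for every $n$ we can choose $t_n\in X_n$ disjoint from $F$, and the point $(t_n)$ is not covered.
\end{proof}

Let $C$ be the countable group of locally constant functions $X\to A$. Let $\Gamma_a$ be its subgroup of functions vanishing outside $B_a$. For $x=(x_a)\in\prod_a\Gamma_a$, put $\|x\|=w(\{a:x_a\ne0\})$, and define
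$$
L=\Big\{x\in\prod_a\Gamma_a:\ \|x\|<\infty\Big\},\qquad L_0=\bigoplus_a\Gamma_a .
$$
The metric $\|x-y\|$ on $L$ is complete, and the countable subgroup $L_0$ is dense. So $L$ is a Polish group. For $h\in\Gamma_a$, we denote by $h^a$ the element of $L_0$ with $a$-th coordinate $h$ and all other coordinates zero.

The function $e^{-\|x\|}$ is positive definite. Indeed, it is the product over $a$ of the functions $r_a+(1-r_a)1_{\{x_a=0\}}$, where $r_a=e^{-w(\{a\})}$. The corresponding cyclic representation is a topological embedding. So $L$ is isomorphic to a closed subgroup of $U(\ell^2)$.

\begin{definition}
Let $q:L_0\to C$ be the homomorphism $q(x)=\sum_ax_a$. Let $K_0=\ker q$, and let $K$ be the closure of $K_0$ in $L$. For a finite set $F\subset I$, put $L_F=\bigoplus_{a\in F}\Gamma_a$ and $K_F=K_0\cap L_F$.
\end{definition}

If the sets $B_a$, $a\in F$, cover $X$, then every function in $C$ is a sum of functions supported in these sets. So $q(L_F)=C$, and by Lemma \ref{cover}
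\begin{equation}\label{span}
L_0=K_0+L_F\qquad\text{if }F\subset I_n,\ |F|>n .
\end{equation}

\begin{lm}\label{proper}
$K\ne L$.
\end{lm}
\begin{proof}
Choose $y\in L_0$ such that $q(y)$ is a nonzero constant. For $k\in K_0$, the function $q(y-k)$ vanishes nowhere. So the sets $B_a$ with $(y-k)_a\ne0$ cover $X$, and $\|y-k\|>1$ by Lemma \ref{cover}.
\end{proof}

Suppose that for some $n$ an index $a(S)\in S$ has been chosen for each $S\in X_n$. Then
\begin{equation}\label{section}
s(h)=\sum_{S\in X_n}(h1_{[S]})^{a(S)}
\end{equation}
is a homomorphism $C\to L_0$ with $qs=\id$. So $x\mapsto x-sq(x)$ is a retraction of $L_0$ onto $K_0$. For $h\in\Gamma_a$, writing $h_S=h1_{[S]}$, we have
\begin{equation}\label{pieces}
h^a-s(h)=\sum_{S\in X_n}\big(h_S^{\,a}-h_S^{\,a(S)}\big),
\end{equation}
and each term of this sum lies in $K_0$.

\subsection{Correction of a single character}

Let $\chi$ be any character of the abstract group $K_0$. We say that two indices $a,b$ \emph{agree} if $\chi$ is trivial on $K_{\{a,b\}}$. This means that $\chi(h^a-h^b)=1$ for all $h\in\Gamma_a\cap\Gamma_b$. An index of any level is called \emph{$n$-regular} if it disagrees with fewer than $n/2$ indices of level $n$.

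\begin{lm}\label{correction}
Suppose that more than $n$ indices of level $n$ are $n$-regular. Then $\chi$ has a unique extension to a character $\chi_n$ of $L_0$ which is trivial on $\Gamma_a$ for every $n$-regular index $a$.
\end{lm}
\begin{proof}
Uniqueness follows from \eqref{span}. Every $S\in X_n$ contains an $n$-regular index $a(S)$. Define $s$ by \eqref{section}, and put $\chi_n(x)=\chi(x-sq(x))$.

Let $a$ be $n$-regular, $h\in\Gamma_a$ and $S\in X_n$. Fewer than $n$ indices of level $n$ disagree with $a$ or with $a(S)$. So some $b\in S$ agrees with both. The function $h_S$ belongs to $\Gamma_a$, $\Gamma_b$ and $\Gamma_{a(S)}$. Therefore
$$
\chi\big(h_S^{\,a}-h_S^{\,a(S)}\big)=\chi\big(h_S^{\,a}-h_S^{\,b}\big)\,\chi\big(h_S^{\,b}-h_S^{\,a(S)}\big)=1 .
$$
By \eqref{pieces}, $\chi_n(h^a)=1$.
\end{proof}

\subsection{Random characters}

The dual groups $\widehat{K_0}$ and $\widehat{L_0}$ of the discrete groups $K_0$ and $L_0$ are compact and metrizable. For a Borel probability measure $\P$ on $\widehat{K_0}$, put
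$$
d(\delta)=\sup\big\{\P(\chi|_{K_F}\ne1):\ F\subset I\text{ finite},\ w(F)\le\delta\big\}.
$$

\begin{prop}\label{existence}
Suppose that $d(\delta)\to0$ as $\delta\to0$. Then there is a Borel map $\chi\mapsto\tilde\chi$ from $\widehat{K_0}$ to $\widehat{L_0}$ such that $\tilde\chi$ extends $\chi$ almost surely, and
\begin{equation}\label{estimate}
\P(\tilde\chi|_{L_F}\ne1)\le4\,d(2w(F))
\end{equation}
for every finite $F\subset I$.
\end{prop}
\begin{proof}
Let $F$ be finite and $1/m\le w(F)$. Count the indices $b\in I_m$ such that $\chi$ is nontrivial on $K_{F\cup\{b\}}$. The expected number of them is at most $2m\,d(2w(F))$. If there are fewer than $m/2$, then every $a\in F$ is $m$-regular. So by Markov's inequality
\begin{equation}\label{markov}
\P(\text{some }a\in F\text{ is not }m\text{-regular})\le4\,d(2w(F)).
\end{equation}

Put $\e_n=d(2/n)$. For $m\ge n$, let $\Omega_{n,m}$ be the event that more than $n$ indices of level $n$ are both $n$-regular and $m$-regular. By \eqref{markov}, a given index of level $n$ lacks one of these two properties with probability at most $8\e_n$. By Markov's inequality again,
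$$
\P(\Omega_{n,m})\ge1-16\e_n .
$$

On $\Omega_{n,n}$, which contains $\Omega_{n,m}$, the extension $\chi_n$ of Lemma \ref{correction} is defined. It is a Borel function of $\chi$. Indeed, its formula depends only on the set of $n$-regular indices of level $n$, and this set is a Borel function of $\chi$ with finitely many values.

On $\Omega_{n,m}\cap\Omega_{m,m}$, both $\chi_n$ and $\chi_m$ are trivial on $\Gamma_a$ for a common set of more than $n$ indices $a$ of level $n$. By \eqref{span}, $\chi_n=\chi_m$ there.

Choose $n_1<n_2<\dots$ with $\sum_j\e_{n_j}<\infty$. By the Borel--Cantelli lemma, almost every $\chi$ belongs to $\Omega_{n_j,n_{j+1}}$ for all large $j$. For such $\chi$, the sequence $\chi_{n_j}$ is eventually defined and constant. Let $\tilde\chi$ be its eventual value, and put $\tilde\chi=1$ for the remaining $\chi$.

If $\tilde\chi$ is nontrivial on $L_F$, then for all large $j$ some $a\in F$ is not $n_j$-regular. So \eqref{estimate} follows from \eqref{markov} and Fatou's lemma.
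\end{proof}

\begin{prop}\label{uniqueness}
Let $\chi',\chi''$ be random elements of $\widehat{L_0}$ on the same probability space, which coincide on $K_0$ almost surely. Suppose there are numbers $\theta_n\to0$ such that, for every $a\in I_n$, each of $\chi',\chi''$ is nontrivial on $\Gamma_a$ with probability at most $\theta_n$. Then $\chi'=\chi''$ almost surely.
\end{prop}
\begin{proof}
The expected number of $a\in I_n$ such that $\chi'$ or $\chi''$ is nontrivial on $\Gamma_a$ is at most $4n\theta_n$. With probability at least $1-4\theta_n$, this number is less than $n$. In that case $\chi'=\chi''$ by \eqref{span}.
\end{proof}

\section{Groups with the same dual}\label{sec-same}

Let $\chi$ be a random character of a countable abelian group, and let $f(x)=\E\chi(x)$. For every subgroup $D$,
\begin{equation}\label{folner}
\P(\chi|_D\ne1)\le\sup_{x\in D}\big(1-\Re f(x)\big)\le2\,\P(\chi|_D\ne1).
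\end{equation}
The second inequality is clear. The first holds because the averages of $f$ over a F{\o}lner sequence in $D$ converge to $\P(\chi|_D=1)$.

A positive definite function is called \emph{normalized} if its value at $0$ is $1$. For such a function $f$ on $K$ or $L$, put
$$
m_f(\delta)=\sup\{1-\Re f(x):\ \|x\|\le\delta\}.
$$

\begin{tm}\label{extension}
Let $K\subset L$ be the groups of Section \ref{sec-extension}.
\begin{itemize}
\item[(i)] For every representation $\pi$ of $L$, we have $\pi(K)''=\pi(L)''$.
\item[(ii)] Every representation of $K$ has a unique extension to a representation of $L$ on the same space.
\item[(iii)] Every normalized continuous positive definite function $f$ on $K$ has a unique continuous positive definite extension $\tilde f$ to $L$, and $m_{\tilde f}(\delta)\le8\,m_f(2\delta)$.
\end{itemize}
\end{tm}
\begin{proof}
\emph{Existence.} Let $f$ be as in (iii), and let $\pi$ be the corresponding cyclic representation of $K$. By Bochner's theorem for the discrete group $K_0$, we can realize $\pi$ on $L^2(\widehat{K_0},\P)$, so that $k\in K_0$ acts as multiplication by $\chi(k)$ and $f(k)=\E\chi(k)$.

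Every element of $L_F$ has norm at most $w(F)$. So \eqref{folner} gives $d(\delta)\le m_f(\delta)\to0$, and Proposition \ref{existence} applies. Let $\tilde\pi(x)$, $x\in L_0$, be multiplication by $\tilde\chi(x)$, and put $\tilde f(x)=\E\tilde\chi(x)$. Take for $F$ the support of $x$ in \eqref{estimate} and \eqref{folner}. This gives
$$
1-\Re\tilde f(x)\le8\,m_f(2\|x\|).
$$
So $\tilde\chi(x)\to1$ in probability as $\|x\|\to0$, and $\tilde\pi$ is strongly continuous on $L_0$. It extends by continuity to a representation of $L$, which agrees with $\pi$ on $K$.

The estimate persists on $L$, because each $x\in L$ is a limit of its truncations and these have norm at most $\|x\|$. Taking direct sums, we can extend every representation of $K$.

\emph{Proof of} (i). Let first $\pi$ be a cyclic representation of $L$, realized on $L^2(\widehat{L_0},\P')$. Let $\chi'$ be the tautological random character, and put $\chi=\chi'|_{K_0}$. By \eqref{folner}, Proposition \ref{existence} applies to the law of $\chi$. By \eqref{folner} and \eqref{estimate}, the pair $\chi',\tilde\chi$ satisfies the hypothesis of Proposition \ref{uniqueness}. So $\chi'=\tilde\chi$ almost surely.

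Thus each $\chi'(x)$, $x\in L_0$, is a Borel function of $\chi$, that is, $\pi(x)\in\pi(K)''$. By continuity this holds for all $x\in L$.

For a general $\pi$, apply this to the cyclic subrepresentations of the finite multiples of $\pi$. It shows that $\pi(x)$ can be approximated on any finite set of vectors by linear combinations of $\pi(K)$.

\emph{Uniqueness.} Let $\pi'$ and $\pi''$ be representations of $L$ on the same space which agree on $K$. The flip of the two summands commutes with $(\pi'\oplus\pi'')(K)$. By (i) it commutes with $(\pi'\oplus\pi'')(L)$, so $\pi'=\pi''$. Also by (i), a coefficient of a representation of $L$ which vanishes on $K$ vanishes on $L$. This gives uniqueness in (iii).
\end{proof}

\begin{cor}\label{equicontinuous}
A set of normalized continuous positive definite functions on $L$ is equicontinuous if and only if its restriction to $K$ is. On every such set, restriction is a homeomorphism for the topologies of pointwise convergence.
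\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{extension}(iii). The pointwise closure of an equicontinuous set of such functions is compact, and consists of continuous positive definite functions. On this closure, restriction is continuous and injective.
\end{proof}

\begin{prop}\label{nonisomorphic}
The topological groups $K$ and $L$ are not isomorphic.
\end{prop}
\begin{proof}
The group $L$ has a sequence of endomorphisms with open kernels which converge pointwise to the identity, namely the truncations to levels at most $n$. Suppose that $K$ has such a sequence $(T_j)$. We will deduce that $K=L$, contrary to Lemma \ref{proper}.

We first extend each $T=T_j$ to a continuous homomorphism $\tilde T:L\to K$. Choose $n$ such that $Tk=0$ whenever $\|k\|\le2/n$. Define $s$ by \eqref{section}, with any choice of $a(S)$, and put $\tilde Tx=T(x-sq(x))$ for $x\in L_0$.

If $a$ has level at least $n$, each term of \eqref{pieces} has norm at most $2/n$. So $\tilde T$ vanishes on $\Gamma_a$. Hence $\tilde T$ factors through a truncation and extends continuously to $L$. It agrees with $T$ on $K_0$, and therefore on $K$.

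Now consider the functions
$$
f_j(x)=\exp\big(-\|\tilde T_jx-x\|\big).
$$
They are continuous and positive definite on $L$, and tend to $1$ pointwise on $K$.

They are also equicontinuous on $K$. Indeed, for $\e>0$ the closed sets
$$
\{k\in K:\ \|T_jk-k\|\le\e\text{ for all }j\ge j_0\},\qquad j_0\in\N,
$$
cover $K$. By Baire's theorem one of them has an interior point. Taking differences, we get a neighbourhood of $0$ in $K$ on which $\|T_jk-k\|\le2\e$ for all $j\ge j_0$. The finitely many remaining functions are continuous.

By Corollary \ref{equicontinuous}, $f_j\to1$ pointwise on $L$. So every $x\in L$ is the limit of the elements $\tilde T_jx\in K$, and $K=L$.
\end{proof}

For a prime $p$, let $K^{(p)}\subset L^{(p)}$ be the groups obtained from $A=\Z/p\Z$. For a set $\Sigma$ of primes, put
$$
\mathbf L=\prod_pL^{(p)},\qquad G_\Sigma=\prod_{p\in\Sigma}K^{(p)}\times\prod_{p\notin\Sigma}L^{(p)} .
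$$

\begin{tm}\label{main}
The abelian group $\mathbf L$ is isomorphic to a closed subgroup of $U(\ell^2)$. Its closed subgroups $G=G_\Sigma$ are pairwise non-isomorphic, and each of them has the following properties.
\begin{itemize}
\item[(i)] Every representation of $G$ extends uniquely to $\mathbf L$. Restriction is an isomorphism between the tensor categories of representations of $\mathbf L$ and of $G$.
\item[(ii)] The inclusion induces an isomorphism $W^*(G)\to W^*(\mathbf L)$ of coinvolutive Hopf--von Neumann algebras. Restriction is an isometric $*$-isomorphism $B(\mathbf L)\to B(G)$.
\item[(iii)] If $\Sigma\ne\emptyset$, then $B(G)$ has a unitary character which is not the evaluation at a point of $G$. In particular, $G$ is not reflexive.
\end{itemize}
\end{tm}
\begin{proof}
The direct sum of the embeddings of the factors embeds $\mathbf L$ into $U(\ell^2)$. The subgroup $\{g\in G_\Sigma:pg=0\}$ is the $p$-th factor. So by Proposition \ref{nonisomorphic}, the isomorphism class of $G_\Sigma$ determines $\Sigma$.

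(i) Let $\pi$ be a representation of $G$. By \S\ref{small}, applied to the tails of the product, $\pi$ is a direct sum of representations each of which factors through finitely many factors. Consider one such summand. By Theorem \ref{extension}, its restriction to each of these factors extends to $L^{(p)}$, with values in the commutative algebra $\pi(G)''$. The product of these extensions is a representation of $\mathbf L$. So $\pi$ extends.

For any representation $\pi$ of $\mathbf L$, Theorem \ref{extension}(i) gives $\pi(L^{(p)})\subset\pi(G)''$ for all $p$. The factors generate a dense subgroup, so $\pi(G)''=\pi(\mathbf L)''$. Apply this to the direct sum of two representations. It shows that every $G$-intertwiner between them is an $\mathbf L$-intertwiner; in particular extensions are unique. Restriction obviously respects tensor products and conjugate representations.

(ii) The normal homomorphism $W^*(G)\to W^*(\mathbf L)$ is surjective because $\pi(G)''=\pi(\mathbf L)''$ for the universal representation of $\mathbf L$. It is injective because every representation of $G$ extends. It respects $\Delta$ and $\kappa$ on the generators, and its preadjoint is restriction.

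(iii) By Lemma \ref{proper} there is $y\in\mathbf L\setminus G$. Evaluation at $y$ is a unitary character of $B(\mathbf L)=B(G)$. It differs from the evaluations at points of $G$, since $B(\mathbf L)$ separates points. A spectral measure on a one-dimensional space is a point mass, so $G$ is not reflexive.
\end{proof}

\begin{cor}
There are continuum many pairwise non-isomorphic commutative coinvolutive Hopf--von Neumann algebras with the same dual, namely the algebras $M(G_\Sigma)^*$.
\end{cor}
\begin{proof}
By Theorems \ref{automatic} and \ref{main}, all these algebras have dual $W^*(\mathbf L)$.

The normal characters of $M(G)^*$ are the Dirac measures. So an isomorphism between $M(G_\Sigma)^*$ and $M(G_{\Sigma'})^*$ induces an isomorphism $\theta:G_\Sigma\to G_{\Sigma'}$ of abstract groups. It also carries unitary representations of one measure algebra to unitary representations of the other. By Theorem \ref{automatic}, $\sigma\circ\theta$ is continuous for every representation $\sigma$ of $G_{\Sigma'}$. Taking for $\sigma$ an embedding into $U(\ell^2)$, we see that $\theta$ is continuous, and likewise $\theta^{-1}$. Hence $\Sigma=\Sigma'$.
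\end{proof}

\begin{rem}
The group $K$ is not reflexive either, by the argument for Theorem \ref{main}(iii). Yet its open subgroups separate points, and it has a continuous injective homomorphism into $\prod_a\Gamma_a$, which is reflexive by Theorem \ref{positive}. So in condition $(*)$ it is not enough to ask that the subgroups $S$ have trivial intersection, even for a closed abelian subgroup of $U(\ell^2)$.
\end{rem}

\end{document}
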